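\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
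\newcommand{\vt}{\vartheta}
\newcommand{\bt}{\bar\vartheta}
\newcommand{\hy}{\hat y}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Superunitary regions of infinite type cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunawan and Muller identified the superunitary region of a finite type cluster algebra with a generalized associahedron, and made two conjectures about infinite type. We show that the superunitary region of every cluster algebra is a closed ball with a closed subset of its boundary removed. For the theta basis, we prove their first conjecture in all types: the region is cut out by real theta functions. We prove their second conjecture, that the region has a stratification by open balls indexed by compatible sets, whenever the theta functions span the upper cluster algebra with principal coefficients. This includes every cluster algebra with a reddening sequence.
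\end{abstract}

\maketitle

\section{Summary of results}

\subsection{Superunitary regions}

Let $\cA$ be a skew-symmetrizable cluster algebra of rank $r$ without frozen variables. The logarithms of the variables in any cluster identify the totally positive region of $\cA$ with $\RR^r$. Call a nonzero element of the ambient field \textbf{positive} if it is a Laurent polynomial with non-negative integer coefficients in every cluster. Given a set $\fF$ of positive elements which contains the cluster variables, its \textbf{superunitary region} is
\[ \cS(\fF):=\{\text{totally positive points $p$} \mid f(p)\geq 1\text{ for all }f\in\fF\}. \]
When $\fF$ is the set of cluster variables, this region is written $\cA(\RR_{\geq1})$.

Gunawan and Muller \cite[Theorem A]{GM22} proved that, in finite type, $\cA(\RR_{\geq1})$ is a regular CW complex with the same cells as the generalized associahedron. They deduced that each Dynkin type has finitely many positive integral friezes. That application has since been given a shorter proof \cite{Mul23} and sharpened to exact counts in types $E_7$ and $E_8$ \cite{Zha25}. Our subject is the topological theorem and its extension to infinite type.

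\subsection{The conjectures of Gunawan and Muller}

A \textbf{good basis} is a $\ZZ$-basis $\fC$ which contains the cluster monomials and has non-negative structure constants. As in \cite[Section 7]{GM22}, it may be a basis of $\cA$ or of a ring between $\cA$ and its upper cluster algebra. An element $b\in\fC$ is \textbf{real} if $b^2\in\fC$, and \textbf{indecomposable} if it is neither a unit nor a product of two non-units in $\fC$. Write $\fC_{ir}$ for the set of indecomposable real elements. A subset $X\subset \fC_{ir}$ is \textbf{strongly compatible} if all monomials in $X$ belong to $\fC$. Its \textbf{face} is the set of points of $\cS(\fC)$ at which the elements of $\fC_{ir}$ equal to $1$ are exactly those in $X$.

\begin{conj}[{\cite[Conjecture 7.11]{GM22}}]\label{conj: one}
The inequalities $b\geq1$ for $b\in\fC_{ir}$ cut out $\cS(\fC)$.
\end{conj}

\begin{conj}[{\cite[Conjecture 7.13]{GM22}}]\label{conj: two}
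The region $\cS(\fC)$ is a manifold with boundary, and its connected strata are the faces of the strongly compatible sets. The face of $X$ is an open ball of dimension $r-|X|$, and its closure is the union of the faces of the sets $X'\supseteq X$.
\end{conj}

The first conjecture is known for greedy bases in rank $2$ \cite[Theorem 7.7]{GM22}. We know of no other progress on either conjecture in infinite type.

\subsection{The shape of a superunitary region}

Our first result needs no assumption on $\cA$ or $\fF$.

\begin{mainthm}\label{thm: A}
Let $X$ be a subset of a cluster. The subset of $\cS(\fF)$ on which every element of $X$ equals $1$ is homeomorphic to a closed ball of dimension $r-|X|$ with a closed subset of its boundary removed. In particular, $\cS(\fF)$ is a contractible manifold with boundary whose interior is an open ball.
\end{mainthm}

The reason is that $\cS(\fF)$ is star-shaped in logarithmic coordinates. This replaces the generalized Sch\"onflies theorem used in \cite{GM22}.

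\subsection{The theta basis}

Every cluster algebra has a good basis in the above sense, namely the set $\fB$ of theta functions of \cite{GHKK18} which are Laurent polynomials. We write $\cS:=\cS(\fB)$, and $\cS_X$ for the face of $X\subset\fB_{ir}$. An element of $\fB$ is \textbf{strongly real} if all of its powers are in $\fB$.

\begin{mainthm}\label{thm: B}
For every cluster algebra, $\cS$ is cut out by the inequalities $b\geq 1$, where $b$ runs over the indecomposable strongly real theta functions. In particular, Conjecture \ref{conj: one} holds for the theta basis.
\end{mainthm}

To describe the faces, we assume the following.
\begin{equation}\tag{Span}\label{span}
\parbox{.8\textwidth}{The theta functions which are Laurent polynomials span the upper cluster algebra with principal coefficients.}
\end{equation}
This is part of the full Fock--Goncharov conjecture for principal coefficients. It holds whenever the $g$-vectors of cluster monomials do not lie in a half-space \cite[Proposition 0.7]{GHKK18}. So it holds for every cluster algebra with a reddening sequence, and in particular for every acyclic one, wild types included.

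\begin{mainthm}\label{thm: C}
Assume \eqref{span}. Then $\cS$ is a smooth manifold with corners whose connected strata are the faces $\cS_X$ of the strongly compatible sets $X\subset\fB_{ir}$. Each such face is diffeomorphic to $\RR^{r-|X|}$, and
\[ \overline{\cS_X}=\bigsqcup_{X'\supseteq X}\cS_{X'}. \]
In particular, Conjecture \ref{conj: two} holds for the theta basis.
\end{mainthm}

\begin{rem}
In finite type, $\fB$ consists of the cluster monomials and $\cS$ is compact \cite{GM22}. Theorems \ref{thm: A} and \ref{thm: C} then make every closed face a closed ball, which is the regular CW structure of \cite[Theorem A]{GM22}.
\end{rem}

\subsection{Other good bases}

The region is largely independent of the basis.

\begin{mainthm}\label{thm: D}
Assume \eqref{span}. Let $\fC$ be a good basis of a subring of the span of $\fB$, and suppose that $\fC$ contains the strongly real theta functions. Then $\cS(\fC)=\cS$.
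\end{mainthm}

Some restriction on the basis is needed: Example \ref{ex: Markov} gives a good basis of a ring containing the Markov cluster algebra for which Conjecture \ref{conj: one} is false. Two questions remain open. We have not been able to remove \eqref{span} from Theorem \ref{thm: C}, although we know of no seed for which it fails. We also do not settle the conjectures for every good basis of $\cA$ itself.

\section{Recollections on theta functions}

This section fixes notation, states the results we quote, and proves three lemmas on broken lines.

\begin{conv}
Let $B$ be the initial exchange matrix, and let $D$ be a positive integer diagonal matrix with $DB$ skew-symmetric. Put $\pair{d}{m}:=d^{T}Dm$ and $d^\perp:=\{m\in\RR^r\mid\pair dm=0\}$, and note that $\pair{d}{Bd}=0$. We write $|v|$ for the $\ell^1$-norm, and $0\in\NN$.

We use principal coefficients $y_1,\dots,y_r$ and put $\hy^d:=x^{Bd}y^d$. A term $x^my^d$ in $\ZZ[x^{\pm1}][[y]]$ has \textbf{order} $|d|$. We write $f\equiv_\ell g$ if $f$ and $g$ have the same terms of order at most $\ell$. An inequality $f\leq g$ between series is meant coefficientwise.
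\end{conv}

\subsection{Scattering diagrams}

The cluster scattering diagram is a collection of \textbf{walls}. By \cite[Theorem 1.13]{GHKK18}, we may take each wall to be a rational polyhedral cone of codimension one in some $d^\perp$, with $0\neq d\in\NN^r$, carrying the function $1+\hy^d$. Walls may be repeated, there are finitely many of each order $|d|$, and each hyperplane $e_i^\perp$ is a wall with $d=e_i$. Crossing a wall from the side $\pair{d}{\cdot}>0$ to the other side acts by the automorphism
\[ x^m\mapsto x^m(1+\hy^d)^{n\cdot m},\qquad y\mapsto y, \]
where $n$ is the primitive integer vector along $Dd$. The diagram is consistent: composing these automorphisms along a path from $\RR^r_{>0}$ to a generic point $Q$ gives an automorphism $\phi_Q$ which depends only on $Q$.

For any $\lambda\in\RR^r$, the box $\lambda+(0,\epsilon)^r$ misses all walls of order at most $\ell$ once $\epsilon$ is small. We define $\phi_\lambda$, order by order, to be $\phi_Q$ for $Q$ in such a box. Using a straight path, we see that $\phi_\lambda$ is composed of crossings of walls with $\pair d\lambda<0$. We call the maps $\phi_Q$ and $\phi_\lambda$ \textbf{charts}.

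A \textbf{broken line} with initial exponent $a\in\ZZ^r$ is a piecewise linear path $\gamma:(-\infty,0]\to\RR^r$. Each linear piece has an exponent $m\in\ZZ^r$ and velocity $-m$, and the first exponent is $a$. The path may bend where it crosses walls. If $E$ is the product of their functions, it chooses a term $c\hy^{d}$ of $E^{|n\cdot m|}$ and continues with exponent $m+Bd$. The broken line contributes $x^a$ times the product of the chosen terms, and its \textbf{total bend} is the sum of the chosen vectors $d$.

\subsection{Theta functions}

The \textbf{theta function} $\vt_a$ is the sum of the contributions of the broken lines with initial exponent $a$ and a fixed generic endpoint in $\RR^r_{>0}$. Thus $\vt_a=x^aF_a(\hy)$, where $F_a\geq1$ has constant term $1$. We have $\vt_a=x^a$ for $a\in\NN^r$. Bending only on $e_i^\perp$ shows that
\begin{equation}\label{eq: lower}
F_a\geq(1+\hy^{e_i})^{-a_i}\qquad\text{whenever }a_i<0.
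\end{equation}
Let $\Theta$ be the set of $a$ for which $F_a$ is a polynomial. Let $\bt_a$ denote $\vt_a$ at $y=1$, so that $\fB=\{\bt_a\mid a\in\Theta\}$.

\begin{thm}[{\cite[Theorems 0.3, 3.5, 7.5 and Proposition 6.4]{GHKK18}}]\label{thm: GHKK}\leavevmode
\begin{enumerate}
\item The series $\phi_Q(\vt_a)$ is the sum of the contributions of the broken lines with initial exponent $a$ and endpoint $Q$. In particular, $\phi_Q(\vt_a)\geq x^a$.
\item The set $\Theta$ is closed under addition, and $ka\in\Theta$ implies $a\in\Theta$ for $k\geq1$. The elements of $\fB$ are positive and include the cluster monomials.
\item For $a,a'\in\Theta$, there is a finite expansion, with all indices in $\Theta$,
\[ \vt_a\vt_{a'}=\vt_{a+a'}+\sum_{0\neq d\in\NN^r}\alpha(a,a';d)\,y^d\vt_{a+a'+Bd}. \]
Here $\alpha(a,a';d)\in\NN$ is a positively weighted count of the pairs of broken lines with initial exponents $a,a'$ whose total bends add up to $d$. Their common endpoint is any generic point sufficiently close to $a+a'+Bd$.
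\end{enumerate}
\end{thm}

The next result is the valuative independence theorem, phrased with Newton polytopes.

\begin{thm}[{\cite[Sections 1.1 and 1.3]{CMMM25}}]\label{thm: VI}
The elements $y^e\vt_a$, for $e\in\ZZ^r$ and $a\in\Theta$, are linearly independent. The Newton polytope of a finite linear combination of them contains the Newton polytope of each one that occurs. Both statements also hold for the elements $\bt_a$.
\end{thm}

Let $\cU$ be the upper cluster algebra with principal coefficients over $\Lambda:=\QQ[y^{\pm1}]$. Hypothesis \eqref{span} says that the $\vt_a$ with $a\in\Theta$ span $\cU$ over $\Lambda$.

\begin{thm}[\cite{CKQ24}]\label{thm: UFD}
The ring $\cU$ is a unique factorization domain. Its units are those of $\Lambda$, and its cluster variables are prime.
\end{thm}

A submonoid $Z\subset\Theta$ is \textbf{compatible} if $\vt_a\vt_{a'}=\vt_{a+a'}$ for all $a,a'\in Z$. By positivity and linear independence, $\bt_a\bt_{a'}\in\fB$ if and only if $\vt_a\vt_{a'}=\vt_{a+a'}$. So $\bt_q$ is strongly real if and only if $\NN q$ is compatible, and we then call $q$ strongly real.

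\subsection{Three lemmas}

These are variations on arguments in \cite{GHKK18}.

\begin{lemma}\label{lemma: scale}
If $y^d\vt_c$ occurs in $\vt_a\vt_{a'}$, then $y^{kd}\vt_{kc}$ occurs in $\vt_{ka}\vt_{ka'}$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Choose $Q$ so close to $c$ that $Q$ computes the first structure constant and $kQ$ computes the second. Dilating a pair of broken lines by $k$ gives a pair of broken lines, because $\hy^{kd'}$ occurs in $E^{kN}$ whenever $\hy^{d'}$ occurs in $E^N$.
\end{proof}

\begin{lemma}\label{lemma: monomial}
Let $\phi$ be a chart and let $a,a'\in\Theta$. If $\phi(\vt_a\vt_{a'})\equiv_\ell x^{a+a'}$, then $\phi(\vt_a)\equiv_\ell x^a$, and $\alpha(a,a';d)=0$ for $0<|d|\leq\ell$. In particular, $\{a\in\Theta\mid\phi(\vt_a)=x^a\}$ is a compatible monoid.
\end{lemma}

\begin{proof}
We have $\phi(\vt_m)\geq x^m$ for every $m$, and no cancellation can occur.
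\end{proof}

Given $\lambda\neq0$ and $\ell$, let $\cO(\lambda,\ell)$ be a convex open cone around $\lambda$ so small that every wall of order at most $\ell$ which meets it contains $\lambda$.

\begin{lemma}\label{lemma: local}
Fix $\lambda\neq0$, an order $\ell$, and a bound on $|a-t\lambda|$, where $a\in\ZZ^r$. The following hold for all large $t$.
\begin{enumerate}
\item A broken line with initial exponent $a$, total bend of order at most $\ell$, and endpoint in $\cO(\lambda,\ell)$ stays in $\cO(\lambda,\ell)$. So it bends only on walls containing $\lambda$.
\item If $a\in\RR\lambda+\RR^r_{\geq0}$, then $\phi_\lambda(\vt_a)\equiv_\ell x^a$.
\end{enumerate}
Consequently, $\phi_q(\vt_q)=x^q$ whenever $q$ is strongly real.
\end{lemma}

\begin{proof}
All exponents of the broken line $\gamma$ are within bounded distance of $t\lambda$, so they lie in $\cO(\lambda,\ell)$. Each point of $\gamma$ is the endpoint plus a non-negative combination of exponents. This proves (1).

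For (2), take the endpoint $Q$ in $\lambda+(0,\epsilon)^r$, and let $d(\tau)$ be the sum of the bends up to time $\tau$. By (1) we have $\pair{d(\tau)}{\lambda}=0$, so $\pair{d(\tau)}{a}\geq0$. The function $\pair{d(\tau)}{\gamma(\tau)}$ is initially zero. It is continuous, because a bend by $d'$ happens on $d'^\perp$. Its derivative is $-\pair{d(\tau)}{a+Bd(\tau)}=-\pair{d(\tau)}{a}\leq0$. Hence $\pair{d(0)}{Q}\leq0$, and the choice of $Q$ forces $d(0)=0$.

Finally, if $q\neq0$ is strongly real, then (2) gives $\phi_q(\vt_q^k)=\phi_q(\vt_{kq})\equiv_\ell x^{kq}$ for large $k$. Lemma \ref{lemma: monomial} now applies for every $\ell$.
\end{proof}

\section{Superunitary regions are star-shaped}\label{section: star}

In this section, we prove Theorem \ref{thm: A} using only Laurent positivity. The elements of a good basis are positive, so the theorem applies to them. Indeed, multiplying a basis element by a large monomial in a cluster turns its Laurent coefficients into structure constants.

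\subsection{Two inequalities}

In the logarithmic coordinates of a cluster, a Laurent polynomial with coefficients in $\NN$ takes the form $f(u)=\sum_je^{w_j\cdot u}$, where the exponents $w_j$ are listed with multiplicity. Since $\ell^p$-norms decrease with $p$,
\begin{equation}\label{eq: star}
f(tu)\geq f(u)^t\quad\text{for }0\leq t\leq1,\qquad f(tu)\leq f(u)^t\quad\text{for }t\geq1.
\end{equation}
So $\cS(\fF)$ is a closed subset of $\RR^r_{\geq0}$ which is star-shaped about the origin. Because $\fF$ is usually infinite, we also need a version which is uniform in $f$.

\begin{lemma}\label{lemma: uniform}
Let $u\in\RR^r_{\geq0}$ and $0<t<1$. There is a neighborhood $V$ of $tu$ such that every positive element $f$ with $f(u)\geq1$ satisfies $f\geq1$ on $V\cap\RR^r_{\geq0}$.
\end{lemma}

\begin{proof}
Consider the probability distribution $\pi_j:=e^{w_j\cdot u}/f(u)$, its mean $\bar w:=\sum\pi_jw_j$, and its entropy $h:=-\sum\pi_j\log\pi_j$. Then $\bar w\cdot u+h=\log f(u)\geq0$, and Jensen's inequality gives
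\[ \log f(u')\geq\bar w\cdot u'+h\qquad\text{for all }u'. \]

Let $x_ix_i'=M_i^++M_i^-$ be the exchange relations. Let $\eta>0$ be the least, over $i$, of the entropies of the two-point distributions proportional to $(M_i^+(u),M_i^-(u))$. For $k>0$, positivity in the mutated cluster shows that the coefficient of $x_i^{-k}$ in $f$ is $(M_i^++M_i^-)^k$ times a Laurent polynomial with coefficients in $\NN$. So $\pi$, conditioned on the $i$th exponent being $-k$, is a product distribution with entropy at least $k\eta$. Averaging over the $i$th exponent gives $h\geq-\eta\bar w_i$.

Put $\epsilon:=(1-t)\eta/r$, and choose $0<t'<t$ with $(t-t')u_i<\epsilon$ for all $i$. Every $u'\in\RR^r_{\geq0}$ close to $tu$ can be written as $t'u+\delta$ with $\delta\in[0,\epsilon]^r$. Then
\[ \log f(u')\geq t'(\bar w\cdot u+h)+(1-t')h+\bar w\cdot\delta\geq(1-t)h-r\epsilon h/\eta=0.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm: A}}

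Use the coordinates of a cluster containing $X$, and let $F$ be the set in question. If $X$ is the whole cluster, then $F$ is a point. Otherwise, let $\Delta$ be the simplex of vectors $\omega\geq0$ with $|\omega|=1$ whose $X$-coordinates vanish. Since $F$ is closed and star-shaped,
\[ F=\{t\omega\mid\omega\in\Delta,\ 0\leq t<\infty,\ t\leq\rho(\omega)\} \]
for an upper semicontinuous function $\rho:\Delta\to[0,\infty]$. Lemma \ref{lemma: uniform} at $u=0$ shows that $\rho>0$. At the other points of $F$, it shows that $\rho$ is lower semicontinuous. So $\rho$ is continuous.

Let $\beta(t):=t/(1+t)$, with $\beta(\infty):=1$. The map $t\omega\mapsto\beta(t)\beta(\rho(\omega))^{-1}\omega$ is a homeomorphism from $F$ onto the simplex $[0,1]\cdot\Delta$ with the closed subset $\rho^{-1}(\infty)\subset\Delta$ removed. \qed

\section{Real theta functions cut out the superunitary region}

In this section, we prove Theorem \ref{thm: B}. Gunawan and Muller observed that basis elements which equal $1$ at a superunitary point are compatible, because their product has room for only one term \cite[Proposition 4.2]{GM22}. We make this quantitative by raising the principal coefficients above $1$, so that terms of high order become large.

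\subsection{Raising the coefficients}

Write $f(u,s)$ for the value of $f$ at $x_i=e^{u_i}$ and $y_i=e^s$. Call $(u,s)$ \textbf{superunitary} if $s\geq0$ and $\vt_m(u,s)\geq1$ for all $m\in\Theta$. Thus $u\in\cS$ if and only if $(u,0)$ is superunitary. Let $C-1$ be the largest absolute value of an entry of $B$.

\begin{prop}\label{prop: ray}
Let $u\in\RR^r_{>0}\smallsetminus\cS$. Then there are a superunitary point $(u,s)$ with $0<s\leq C|u|$, a vector $\lambda\neq0$, and a sequence $a_k$ in a compatible monoid, such that
\[ \lim_{k\to\infty}\frac{a_k}{k}=\lambda\qquad\text{and}\qquad\lim_{k\to\infty}\frac1k\log\vt_{a_k}(u,s)=0. \]
\end{prop}

\begin{proof}
\emph{Choosing $s$ and $\lambda$.} Let $m\in\Theta$. If $m\in\NN^r$, then $\vt_m=x^m$ is at least $1$ at $u$. Otherwise, let $m_i=-\mu$ be the least entry of $m$. By \eqref{eq: lower}, $\vt_m$ contains $x^m\hy^{\mu e_i}$, whose value at $(u,\sigma)$ is at least $e^{\mu(\sigma-C|u|)}$. So $(u,C|u|)$ is superunitary. Let $s$ be the least number for which $(u,s)$ is superunitary. Then $s>0$, since $u\notin\cS$.

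Choose $0<s_j<s$ converging to $s$, and $m_j\in\Theta$ with $\vt_{m_j}(u,s_j)<1$. After passing to a subsequence, $\lambda_j:=m_j/|m_j|$ converges to some $\lambda\neq0$. For $T\geq0$, put
\[ \Sigma_T:=\{a\in\ZZ^r\mid a\in t\lambda+(0,2)^r\text{ for some }t>T\}. \]

\emph{Theta functions near the ray are small.} Let $a\in\Sigma_0$. We may take $t$ rational. For large $j$, we have $a=t\lambda_j+v_j$ with $v_j\in(0,2)^r$ rational. So for sufficiently divisible $N$, depending on $j$, we have $Na=nm_j+Nv_j$ with $n\in\NN$ and $Nv_j\in\NN^r$. By Theorem \ref{thm: GHKK}, $a\in\Theta$ and $\vt_{Na}\leq\vt_{m_j}^nx^{Nv_j}$. Hence
\begin{equation}\label{eq: small}
\vt_{Na}(u,s_j)\leq e^{2N|u|}.
\end{equation}

\emph{Their products have bounded order.} Let $a,a'\in\Sigma_0$, and suppose that $y^d\vt_c$ occurs in $\vt_a\vt_{a'}$. By Lemma \ref{lemma: scale} and \eqref{eq: small},
\[ e^{Ns_j|d|}\,\vt_{Nc}(u,s_j)\leq e^{4N|u|}. \]
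Since $F_{Nc}\leq F_c^N$, the degree of $F_{Nc}$ is at most $N\deg F_c$. Since $\vt_{Nc}(u,s)\geq1$, it follows that $\vt_{Nc}(u,s_j)\geq e^{-N(s-s_j)\deg F_c}$. Therefore $s_j|d|-(s-s_j)\deg F_c\leq4|u|$. Letting $j\to\infty$ gives $|d|\leq4|u|/s$.

\emph{Far along the ray, they are compatible.} Fix $\ell\geq4|u|/s$. By Lemma \ref{lemma: local}(2), there is a $T$ such that $\phi_\lambda(\vt_a)\equiv_\ell x^a$ for all $a\in\Sigma_T$. By Lemma \ref{lemma: monomial} and the bound on $|d|$,
\[ \vt_a\vt_{a'}=\vt_{a+a'}\qquad\text{for all }a,a'\in\Sigma_T. \]
Now fix $a\in\Sigma_T$ and let $a'$ go to infinity in $\Sigma_T$. By Lemma \ref{lemma: local}(2), the quotient $\phi_\lambda(\vt_{a+a'})/\phi_\lambda(\vt_{a'})$ agrees with $x^a$ to higher and higher order. So $\phi_\lambda(\vt_a)=x^a$. By Lemma \ref{lemma: monomial}, $\Sigma_T$ lies in a compatible monoid.

In particular, $\vt_{Na}=\vt_a^N$ for $a\in\Sigma_T$, so \eqref{eq: small} gives $1\leq\vt_a(u,s)\leq e^{2|u|}$. For $k>T$, take $a_k$ to be any lattice point in $k\lambda+(0,2)^r$.
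\end{proof}

The next lemma handles points with a zero coordinate.

\begin{lemma}\label{lemma: perturb}
For $u\in\RR^r_{\geq0}\smallsetminus\cS$, there is a point $u'\in\RR^r_{>0}\smallsetminus\cS$ with $|u'|\leq|u|$ such that $f(u')<1$ implies $f(u)<1$ for every positive element $f$.
\end{lemma}

\begin{proof}
As $\cS$ is closed and contains $0$, we have $u\neq0$ and $tu\notin\cS$ for some $0<t<1$. Take $u'\in\RR^r_{>0}$ close to $tu$ and apply Lemma \ref{lemma: uniform}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: B}}

First we factor theta functions. By \eqref{eq: lower}, the integer
\[ \omega(m):=m_1+\dots+m_r+(r+1)\deg F_m \]
is positive for $0\neq m\in\Theta$. If $\bt_q=\bt_a\bt_{a'}$, then $\vt_q=\vt_a\vt_{a'}$, and so $\omega(q)=\omega(a)+\omega(a')$. Hence $1$ is the only unit in $\fB$, each $x_i$ is indecomposable, and every element of $\fB$ is a product of indecomposables. If $q$ is strongly real, then $\phi_q(\vt_q)=x^q$, so its factors are strongly real by Lemma \ref{lemma: monomial}.

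It therefore suffices, given $u\notin\cS$, to find a strongly real $a$ with $\bt_a(u)<1$. If some $u_i<0$, take $a=e_i$. Otherwise, Lemma \ref{lemma: perturb} lets us assume that $u\in\RR^r_{>0}$. Take $s$, $\lambda$ and $a_k$ from Proposition \ref{prop: ray}, and put
\[ \Phi(\sigma):=\lim_{k\to\infty}\frac1k\log F_{a_k}(u,\sigma). \]
The map $a\mapsto\log F_a$ is additive on a compatible monoid, so it extends linearly to the real span. Thus the limit exists and is a finite linear combination of functions $\log F_a(u,\sigma)$. In particular, $\Phi(\sigma)\to0$ as $\sigma\to-\infty$. As a limit, $\Phi$ is non-negative, non-decreasing and convex.

The proposition says that $\lambda\cdot u+\Phi(s)=0$. So $\lambda$ has a negative entry, and \eqref{eq: lower} shows that $\Phi>0$ everywhere. A positive convex function which tends to $0$ at $-\infty$ is strictly increasing. Hence $\lambda\cdot u+\Phi(0)<0$, which means that $\bt_{a_k}(u)<1$ for large $k$. \qed

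\section{Theta clusters}

A strongly real theta function need not be a cluster monomial, as the notched arcs on a once-punctured torus show \cite{Zho20,MQ23}. In this section, we show that it is nevertheless a monomial in a chart which behaves like a cluster. This is an analogue of Asai's theorem that every chamber of a finite-dimensional algebra comes from a silting complex \cite{Asa21}, though the proof is different.

\subsection{Finiteness of the chart}

The first step does not use \eqref{span}. It rests on the Hamiltonian description of wall-crossing; see \cite{GNR17} for the case of mutations.

\begin{prop}\label{prop: finite}
If $q$ is strongly real, then $\phi_q(\vt_a)$ is a Laurent polynomial for every $a\in\Theta$.
\end{prop}

\begin{proof}
Write $\phi:=\phi_q$ and $F_q=\sum c_d\hy^d$. The map $\phi$ is composed of crossings with $\pair dq<0$, and $\vt_q=\phi^{-1}(x^q)$. So every non-constant term $\hy^d$ of $F_q$, or of $\phi(x_i)/x_i$, has $\pair dq<0$.

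Define a Poisson bracket by
\[ \{x^my^e,x^{m'}y^{e'}\}:=\big(\pair{e}{m'}-\pair{e'}{m}-\pair{e}{Be'}\big)\,x^{m+m'}y^{e+e'}. \]
Then $\{\hy^d,x^my^e\}=\pair dm\,\hy^dx^my^e$. So each wall-crossing is the Hamiltonian flow of a power series in $\hy^d$, and $\phi$ preserves the bracket. The derivation $\partial:=x^{-q}\{x^q,\cdot\}$ multiplies $x^my^e$ by $-\pair eq$. Applying $\phi$ to $\vt_q^{-1}\{\vt_q,x_i\}$ gives
\begin{equation}\label{eq: flow}
\partial\phi(x_i)=\phi(x_i)\,\frac{\sum_dc_d\pair{d}{e_i}\,\phi(\hy^d)}{\sum_dc_d\,\phi(\hy^d)}.
\end{equation}
By induction on the order, \eqref{eq: flow} shows that each $\phi(x_i)/x_i$ involves only those $\hy^d$ with $d$ in the monoid generated by the support of $F_q$. That support is finite, so the monoid has finitely many elements with any given value of $\pair dq$. We may therefore substitute $x=1$ and $y^d=t^{-\pair dq}$. This turns $\phi(x_i)$ into a series $X_i(t)\in1+t\NN[[t]]$ satisfying
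\[ \frac{tX_i'}{X_i}=\frac{\sum_dc_d\pair d{e_i}\,t^{-\pair dq}X^{Bd}}{\sum_dc_d\,t^{-\pair dq}X^{Bd}}. \]

The right side is divisible by $t$, so this is a regular analytic differential equation near $\{t\geq0,\ X>0\}$, and the series $X_i$ converge near $0$. For $t>0$ and $X>0$, the right side is a weighted average of finitely many non-negative constants. So the $X_i$ continue analytically along the whole positive real axis, where they are at least $1$ and grow at most polynomially.

The same substitution turns $\phi(\vt_a)$ into a Laurent series in $t$ with coefficients in $\NN$. It is a Laurent polynomial in $t$ and the $X_i(t)$, so it too is analytic and of polynomial growth along the positive axis. By Pringsheim's theorem, it converges for all $t>0$. The growth bound then forces it to have finitely many terms. Since the coefficients of $\phi(\vt_a)$ are non-negative integers, $\phi(\vt_a)$ has finitely many terms as well.
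\end{proof}

\subsection{Factoring the chart}

We assume \eqref{span} from here through Section \ref{section: otherbases}, except in Example \ref{ex: Markov}.

\begin{defn}
A \textbf{theta cluster} is a set of primes $z_i=\vt_{g_i}$ of $\cU$, for $1\leq i\leq r$, such that:
\begin{itemize}
\item the $g_i$ form a basis of $\ZZ^r$ and generate a compatible monoid;
\item every $\vt_a$ with $a\in\Theta$ is a Laurent polynomial in the $z_i$ with coefficients in $\NN[y]$.
\end{itemize}
\end{defn}

At $y=1$, the $z_i$ and the $x_i$ are Laurent polynomials in one another with coefficients in $\NN$. So the $\log z_i$ are global smooth coordinates on the totally positive region. As the $z_i$ are prime, they specialize to elements of $\fB_{ir}$, which we denote by the same letters.

\begin{prop}\label{prop: cluster}
Let $q\neq0$ be strongly real and let $\phi:=\phi_q$. There is a theta cluster such that the following are equivalent for $g\in\ZZ^r$:
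\[ \text{\rm(a) } g\in\NN g_1+\dots+\NN g_r,\qquad\text{\rm(b) } x^g\in\phi(\cU),\qquad\text{\rm(c) } g\in\Theta\text{ and }\phi(\vt_g)=x^g. \]
Moreover, $\phi_Q=\phi$ for every generic $Q$ in the interior of the cone spanned by the $g_i$.
\end{prop}

We call this the theta cluster \textbf{attached to} $q$.

\begin{proof}
By Proposition \ref{prop: finite} and \eqref{span}, $\phi$ embeds $\cU$ in $\Lambda[x^{\pm1}]$. Let $\ell$ bound the orders of the terms in all $\phi(x_i)$. Since $\phi(\vt_{kq+e_i})\leq x^{kq}\phi(x_i)$, the left side has no terms of order above $\ell$. By Lemma \ref{lemma: local}(2), it equals $x^{kq+e_i}$ for large $k$. Fix such a $k$. Then $q$ and the $kq+e_i$ generate a monoid $Z$ whose elements satisfy (c), and $Z$ generates the group $\ZZ^r$. So $\phi$ induces an isomorphism
\[ \cU[f_0^{-1}]\xrightarrow{\ \sim\ }\Lambda[x^{\pm1}],\qquad f_0:=\vt_q\prod_i\vt_{kq+e_i}. \]

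By Theorem \ref{thm: UFD}, the units of $\cU[f_0^{-1}]$ modulo those of $\Lambda$ form a free abelian group on the prime factors of $f_0$. Hence there are $r$ such factors $z_i$, and after rescaling, $\phi(z_i)=x^{g_i}$ for a basis $g_1,\dots,g_r$. Unique factorization shows that (a) and (b) are equivalent. Clearly (c) implies (b).

Assume (b), and put $f:=\phi^{-1}(x^g)$. By \eqref{span}, $f$ is a finite combination of the $y^e\vt_a$ with $a\in\Theta$. Its lowest order term is $x^g$, so $g\in\Theta$ and $\vt_g$ occurs in $f$. Choose $c,c'\in Z$ with $g+c=c'$, so that $f\vt_c=\vt_{c'}$. By Theorem \ref{thm: VI}, the Newton polytope of $\vt_g\vt_c$ lies in that of $\vt_{c'}$. Since $\vt_{c'}$ has positive coefficients, $\vt_g\vt_c/\vt_{c'}$ is bounded for positive real $x$ and $y$. Substituting $\phi(x_i)$ for $x_i$ shows that the Laurent polynomial $\phi(\vt_g)/x^g$ is bounded there too. It is therefore constant, which proves (c). In particular $z_i=\vt_{g_i}$. By Lemma \ref{lemma: monomial} and Proposition \ref{prop: finite}, the $z_i$ form a theta cluster.

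For the last claim, fix an order $\ell'$. Choose a lattice point $q'$ in the interior of the cone which lies strictly on the same side as $Q$ of every $d^\perp$ with $|d|\leq\ell'$. Then $\phi_Q$ and $\phi_{q'}$ agree to order $\ell'$. We have $\phi_{q'}(\vt_{q'})=x^{q'}$, and $\vt_{q'}$ is a monomial involving every $z_i$. Lemma \ref{lemma: monomial} gives $\phi_{q'}(z_i)=x^{g_i}$ for all $i$, so $\phi_{q'}=\phi$.
\end{proof}

\begin{coro}\label{coro: contained}
Every compatible monoid lies in the monoid $\NN g_1+\dots+\NN g_r$ of some theta cluster. Every strongly compatible subset of $\fB_{ir}$ lies in a theta cluster.
\end{coro}

\begin{proof}
We may assume that the monoid $Z$ is nonzero. Choose $q_1,\dots,q_j\in Z$ forming a basis of its real span, and let $q$ be their sum. For $a\in Z$, there are $N,k\geq1$ such that $kq-Na\in\NN q_1+\dots+\NN q_j$. So $\vt_a$ times a theta function equals $\vt_q^k$. By Lemma \ref{lemma: monomial}, $\phi_q(\vt_a)=x^a$, and Proposition \ref{prop: cluster} applies. The second claim follows, since an indecomposable monomial in the $z_i$ is one of the $z_i$.
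\end{proof}

\section{The faces of the superunitary region}

In this section, we prove Theorem \ref{thm: C}. The main point is that only finitely many inequalities matter near any given point. Rank $1$ is of finite type and $\cS$ is an interval, so we assume $r\geq2$.

\subsection{A collar lemma}

On a hyperbolic surface, a curve which crosses a short geodesic many times must be long. The next lemma is modeled on this fact.

Let $b=\vt_g$ belong to a theta cluster. Being prime, it also belongs to the theta cluster attached to $g$, say as $z_1$. For $0\neq f\in\cU$, let $v_b(f)$ be the least exponent of $z_1$ in the Laurent expansion of $f$ in that theta cluster.

\begin{lemma}\label{lemma: collar}
If $b(u,s)=1$ at a superunitary point $(u,s)$, then $v_b(x_i)\geq1-e^{u_i}$ for all $i$.
\end{lemma}

\begin{proof}
Put $\phi:=\phi_g$ and $k:=-v_b(x_i)$. We may assume that $k>0$. Let $\ell$ bound the orders of the terms of $\phi(x_i)$. Call $\pair dg$ the \emph{level} of a term $x^my^d$. We bound the number of distinct levels in $\phi(x_i)$ from both sides.

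\emph{There are at most $e^{u_i}$ levels.} Expand $x_ib^N=\sum y^d\vt_c$, listing the summands with multiplicity. Evaluating at $(u,s)$ shows that there are at most $e^{u_i}$ summands. Applying $\phi$ gives
\[ x^{Ng}\phi(x_i)=\sum y^d\phi(\vt_c). \]
So $|d|\leq\ell$, the vector $c-Ng=e_i+Bd$ is bounded, and $\phi(\vt_c)$ has no terms of order above $\ell$. For large $N$, Lemma \ref{lemma: local}(1) shows that every term of $\phi(\vt_c)$ has level $0$. Each summand thus accounts for a single level.

\emph{There are at least $k+1$ levels.} Put $q:=g_2+\dots+g_r$, and let $\Pi$ be the hyperplane spanned by $g_2,\dots,g_r$. Put $\ell':=(k+1)\ell$ and $\cO:=\cO(q,\ell')$. A broken line with exponent $Nq$ cannot bend on a wall containing $q$. So Lemma \ref{lemma: local}(1) gives $\phi_Q(\vt_q^N)\equiv_{\ell'}x^{Nq}$ for all generic $Q\in\cO$ and large $N$. By Lemma \ref{lemma: monomial}, $\phi_Q(z_j)\equiv_{\ell'}x^{g_j}$ for $j\geq2$.

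Comparing the two sides of a wall, we conclude that every wall of order at most $\ell'$ which meets $\cO$ lies in $\Pi$. By consistency, the product $E$ of their functions is the same, to order $\ell'$, at all generic points of $\Pi\cap\cO$.

Now expand $x_i\vt_q^N=\sum y^d\vt_c$ with $N$ large. As before, $c-Nq$ is bounded and $\phi(\vt_c)$ has no terms of order above $\ell$. By Proposition \ref{prop: cluster}, we may compute $\phi(\vt_c)$ using an endpoint in $\cO$ which is interior to the cone spanned by $g_1,\dots,g_r$. The broken lines stay in $\cO$, and bending on $\Pi$ does not change the $g_1$-coordinate $c_1$ of the exponent. So they cross $\Pi$ once if $c_1<0$, and otherwise not at all. The primitive normal to $\Pi$ pairs with $g_1$ to $\pm1$, and therefore
\[ \phi(\vt_c)\equiv_{\ell'}x^cE^{\max(-c_1,0)}. \]

All exponents in this expression have $g_1$-coordinate $c_1$. By the definition of $k$, some summand has $c_1=-k$. For it, $x^c\notin\phi(\cU)$ by Proposition \ref{prop: cluster}, so $E\not\equiv_\ell1$. Hence $E\geq1+\hy^{d'}$ for some $d'$ with $|d'|\leq\ell$ and $d'^\perp=\Pi$. Thus $\phi(x_i)$ contains a monomial multiple of $(1+\hy^{d'})^k$. Since $\pair{d'}{g}\neq0$, this gives $k+1$ levels.
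\end{proof}

\begin{coro}\label{coro: finitely}
Only finitely many members of theta clusters take the value $1$ somewhere on a given bounded set of superunitary points $(u,s)$.
\end{coro}

\begin{proof}
If $v_b(f)\geq k>0$, then $b^k$ divides $f$ times a monomial in $z_2,\dots,z_r$, so $b^k$ divides $f$ in $\cU$. Since $x_i$ is prime, $v_b(x_i)\leq1$. By Lemma \ref{lemma: collar}, the vectors $(v_b(x_1),\dots,v_b(x_r))$ lie in a finite set.

Suppose that $b$ and $b'$ give the same vector. All the Laurent expansions involved have non-negative coefficients, so this vector determines $v_b(\vt_a)$ for every $a\in\Theta$. Hence $v_{b'}(b)=v_b(b)=1$, and $b'$ divides $b$. The two primes then differ by a unit of $\Lambda$, so $b=b'$ by Theorem \ref{thm: VI}.
\end{proof}

\subsection{Local structure}

For $p\in\cS$, let $X(p):=\{b\in\fB_{ir}\mid b(p)=1\}$. A monomial in $X(p)$ has value $1$ at $p$, and it is a sum of basis elements with values at least $1$. So $X(p)$ is strongly compatible, as noted in \cite[Proposition 7.12]{GM22}. By Corollary \ref{coro: contained}, it lies in a theta cluster.

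\begin{prop}\label{prop: localfinite}
For each compact $K\subset\RR^r$, there is a finite set $P\subset\fB_{ir}$ such that
\[ \cS\cap K=\{u\in K\mid b(u)\geq1\text{ for all }b\in P\} \]
and $X(p)\subset P$ for all $p\in\cS\cap K$.
\end{prop}

\begin{proof}
Let $\rho$ bound $|u|$ on $K$. Let $P$ consist of the $x_i$, together with the members of theta clusters which equal $1$ at some superunitary point with $|u|\leq\rho$ and $s\leq C\rho$. This set is finite by Corollary \ref{coro: finitely}, and it contains each $X(p)$.

Given $u\in K\smallsetminus\cS$, we must find $b\in P$ with $b(u)<1$. We may assume that $u\geq0$. Take $u'$ from Lemma \ref{lemma: perturb}, and apply Proposition \ref{prop: ray} to $u'$. By Corollary \ref{coro: contained}, the $a_k$ lie in the monoid of a single theta cluster. So $\lambda=\sum\lambda_ig_i$ with all $\lambda_i\geq0$, and
\[ \sum_i\lambda_i\log z_i(u',s)=0. \]
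As $(u',s)$ is superunitary and $\lambda\neq0$, some $z_i(u',s)$ equals $1$. Thus $z_i\in P$. If $F_{g_i}$ were $1$, then $g_i$ would lie in $\NN^r$ by \eqref{eq: lower}, and $z_i(u',s)$ would exceed $1$. So $z_i(u',\sigma)$ is strictly increasing in $\sigma$. Hence $z_i(u',0)<1$, and therefore $z_i(u,0)<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: C}}

Let $p\in\cS$. Choose a theta cluster containing $X(p)$, with coordinates $\zeta_i=\log z_i$, and apply Proposition \ref{prop: localfinite} to a compact neighborhood of $p$. The finitely many elements of $P\smallsetminus X(p)$ exceed $1$ near $p$. So on a neighborhood of $p$,
\begin{equation}\label{eq: corner}
\cS=\{\zeta_i\geq0\text{ for all }z_i\in X(p)\},\qquad X(p')=\{z_i\in X(p)\mid\zeta_i(p')=0\}\ \text{ for }p'\in\cS.
\end{equation}
Hence $\cS$ is a smooth manifold with corners, and $p$ lies in the stratum of codimension $|X(p)|$. Each face is open and closed in its stratum. The point $p$ lies in $\overline{\cS_X}$ if and only if $X\subseteq X(p)$, which gives the closure formula.

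It remains to identify $\cS_X$ for a strongly compatible set $X$. Choose a theta cluster containing $X$, and let $L$ be the subspace on which the $X$-coordinates vanish. Every theta function is a positive integer at the origin $\zeta=0$. So the origin lies in $\cS$, and $X(0)$ is the whole theta cluster. If $X=X(0)$, then $\cS_X$ is the origin.

Otherwise, \eqref{eq: corner} shows that $\cS_X$ is an open subset of the open positive orthant of $L$, and that it contains every point of this orthant close to the origin. By \eqref{eq: star}, applied in the coordinates $\zeta$, it is stable under multiplication by any $t\in(0,1]$. So $\cS_X$ fibers over the open simplex $\Delta^\circ$ of rays in the orthant, and every fiber is a non-empty open interval. A partition of unity gives a smooth section. Multiply the radial vector field by a positive function to make it complete on $\cS_X$. Flowing from the section gives a diffeomorphism $\RR^{r-|X|}\cong\Delta^\circ\times\RR\to\cS_X$. In particular, the faces are the connected components of the strata. \qed

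\section{Other good bases}\label{section: otherbases}

We close by comparing $\cS$ with the regions defined by other good bases.

\subsection{Proof of Theorem \ref{thm: D}}

Theorem \ref{thm: B} gives $\cS(\fC)\subseteq\cS$. Conversely, let $f\in\fC$. It is a Laurent polynomial in every theta cluster. Its coefficients there are non-negative by the argument at the start of Section \ref{section: star}, because $\fC$ contains all monomials in that theta cluster. By Theorem \ref{thm: VI}, the Newton polytope of $f$ in the initial cluster contains that of some $\bt_c$. So $\bt_c/f$ is bounded on the totally positive region, and $f$ has a positive lower bound on $\cS$.

Suppose that $f<1$ somewhere on $\cS$. Choose a maximal $X$ such that $f(\zeta)<1$ for some $\zeta\in\cS_X$. Work in the logarithmic coordinates of a theta cluster containing $X$, with $L$ as above. The set $W:=\{\zeta'\in L\mid f(\zeta')<1\}$ is convex. By maximality, $W\cap\cS=W\cap\cS_X$, which is both closed and open in $W$. So $W\subset\cS$. By \eqref{eq: star}, $t\zeta\in W$ for all $t\geq1$, and $f(t\zeta)\to0$ as $t\to\infty$. This contradicts the lower bound. \qed

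\begin{coro}
Suppose that the $g$-vector cones of clusters are dense in $\RR^r$. Then $\cS(\fC)=\cA(\RR_{\geq1})$ for every good basis $\fC$ of $\cA$. This region is a smooth manifold with corners, and its faces are open balls indexed by the subsets of clusters.
\end{coro}

\begin{proof}
Density implies \eqref{span}. The cone of any theta cluster shares an interior lattice point $q$ with the cone of some cluster. Comparing the two prime factorizations of $\vt_q$ shows that the theta cluster is that cluster. So the strongly real theta functions are the cluster monomials, and Theorems \ref{thm: B}, \ref{thm: C} and \ref{thm: D} apply.
\end{proof}

This covers the cluster algebras of all connected marked surfaces other than closed surfaces with one puncture \cite{Yur20}.

\subsection{A counterexample}

Conjecture \ref{conj: one} cannot hold for all good bases of rings between $\cA$ and its upper cluster algebra.

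\begin{ex}\label{ex: Markov}
Let $\cA$ be the Markov cluster algebra, which comes from the once-punctured torus. The columns of its exchange matrix sum to zero, so every $\bt_a$ is homogeneous when $\deg x_i=1$. Cluster variables have degree $1$. Up to a constant factor, the notched arcs are theta functions \cite{MQ23}, and they have degree $-1$. Put
\[ \fC:=\{b\mid b\in\fB,\ \deg b\geq0\}\cup\{2b\mid b\in\fB,\ \deg b<0\}. \]
A product of negative degree has a factor of negative degree, so $\fC$ has non-negative integer structure constants. It is thus a good basis of a ring containing $\cA$.

An element $2b\in\fC$ is not real, since no element of $\fC$ is divisible by $4$ in the span of $\fB$. So all real elements of $\fC$ have non-negative degree, and they are at least $1$ at the point $x=(t,t,t)$ for every $t\geq1$. The elements of negative degree tend to $0$ at this point as $t\to\infty$. Hence $\fC_{ir}$ does not cut out $\cS(\fC)$.
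\end{ex}

\tableofcontents

\end{document}
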